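\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OK}{{\mathcal O}_K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rel}{rel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Avoiding right angles in finite fields of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(n,q)$ be the maximum size of a subset of $\F_q^n$ with no right angle, where $q=p^h$ is odd. We determine $\log R(n,q)$ up to a factor $O(\log n)$ for all $n$ and $q$, and up to an absolute constant factor when $p\le n$.

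Our main result is that $R(n,q)\ge q^{cn/\log n}$ whenever $p\ge n$. In fixed dimension this raises the exponent of the lower bound from $1$ to $cn/\log n$, within a logarithmic factor of the exponent $(n+2)/3$ in Bennett's upper bound. The sets are reductions of acute sets in number fields of large degree. We also prove $R(n,q)\le 7q^{(n+10)/4}$, so Bennett's exponent, whose sharpness was open, is not sharp for $n\ge 23$.

For a finite field analogue of acute sets our construction has the optimal order of exponent. The same holds for sets with no $k$-right corner when $n^{\varepsilon}\le k\le n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of points needed to force a right angle in a vector space over a finite field.

Throughout, $p$ is an odd prime, $q=p^h$, and $n\ge 2$. Three distinct points $x,y,z\in\F_q^n$ form a {\it right angle} if
$$\langle x-z,y-z\rangle=0.$$
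We write $R(n,q)$ for the maximum size of a subset of $\F_q^n$ in which no three points do so.

The problem comes from Bennett \cite{Bennett}, who posed it for $q$ much larger than $n$ as a question of Erd\H{o}s--Falconer type. He proved
\begin{equation}\label{eq-Bennett}
R(n,q)\le 4q^{\frac{n+2}{3}}
\end{equation}
and left open whether this can be improved. Later work dealt with the opposite range, where $q$ is fixed and $n$ grows. Ge and Shangguan \cite{Ge} obtained $R(n,q)\ll_q n^{q-1}$, and Naslund \cite{Naslund} refined their estimate. Bursics, Matolcsi, Pach and Schrettner \cite{BMPS} then showed that
$$n^{\lceil (q-1)/3\rceil}\ll_q R(n,q)\ll_q n^{q-2},$$
the lower bound being for prime $q$.

These results say little about Bennett's range. There a coordinate axis gives $R(n,q)\ge q$, and we know of no earlier construction of size $q^{1+\varepsilon}$ in any fixed dimension. Our main theorem shows that the exponent grows almost linearly with $n$.

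\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ such that, whenever $q$ has characteristic $p\ge n$,
$$R(n,q)\ge q^{cn/\log n}.$$
\end{theorem}

Thus \eqref{eq-Bennett} has the correct exponent up to a factor $O(\log n)$. The theorem applies to every prime field $\F_p$ with $p\ge n$, and so it has a Euclidean consequence.

\begin{corollary}\label{cor-grid}
If $M\ge 2n$, then $\{1,\dots,M\}^n\subset\R^n$ has a subset of size at least $M^{cn/(2\log n)}$ with no right angle.
\end{corollary}

The idea behind Theorem~\ref{thm-main} is as follows. A lattice point set with only acute angles stays free of right angles modulo a large prime. However, by the theorem of Danzer and Gr\"unbaum \cite{DG}, such a set in $\R^n$ has at most $2^n$ points, no matter how large the prime is. We therefore replace $\mathbb Z$ by the ring of integers $\OK$ of a totally real field of degree $d\approx\log p/\log n$. The lattice $\OK^n$ has real dimension $nd$ and contains acute sets of size $e^{\Omega(nd)}$, while its reduction modulo a prime ideal of norm $p$ is still only $n$-dimensional. The fields are taken from class field towers. Such towers were used for sphere packings by Litsyn and Tsfasman \cite{LT}, and recently in the counterexamples to the unit distance and sum-product conjectures \cite{Unit,BSSZ}. In \cite{BSSZ} a construction of this kind is also carried over to $\F_p$.

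We also improve the upper bound. This settles Bennett's question for $n\ge23$.

\begin{theorem}\label{thm-upper}
For all $n$ and $q$ we have
$$R(n,q)\le 7q^{\frac{n+10}{4}}.$$
\end{theorem}

Some condition on the characteristic is necessary in Theorem~\ref{thm-main}. In the remaining cases we find the order of $\log R(n,q)$.

\begin{theorem}\label{thm-small}
If $q=p^h$ and $p\le n$, then, with absolute implied constants,
$$\log R(n,q)=\Theta\left(hp\log\frac{2n}{p}\right).$$
\end{theorem}

The upper bound here is a standard rank argument, as in Blokhuis and Moorhouse \cite{BM}. The new part is the lower bound, which holds for every $h$ even when $n$ is fixed. Note that the exponent $\log R(n,q)/\log q$ depends strongly on the characteristic: it has order $\log n$ for $p=3$, and order at least $n/\log n$ for $p\ge n$.

It is natural to ask whether the logarithm in Theorem~\ref{thm-main} belongs there. The sets we construct have a stronger property, and for that property it does. Call $A\subseteq\F_q^n$ {\it $t$-acute} if
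$$\sum_{i=1}^j\langle x_i-z_i,y_i-z_i\rangle\ne0$$
whenever $1\le j\le t$ and $x_i,y_i,z_i\in A$ satisfy $z_i\notin\{x_i,y_i\}$ for all $i$. Let $R_t(n,q)$ be the maximum size of such a set. Clearly $R_t(n,q)\le R(n,q)$.

\begin{theorem}\label{thm-acute}
There is an absolute constant $C$ such that for every $t\ge2$ and every prime $p>Cnt$,
$$\frac12\,p^{\frac{n}{100\log(Cnt)}}\le R_t(n,p)\le 7p^{\frac{n}{\log_2t}}.$$
\end{theorem}

In particular, $R_n(n,p)=p^{\Theta(n/\log n)}$ for all sufficiently large $p$.

Finally, we consider the {\it $k$-right corners} of Naslund \cite{Naslund}. These consist of distinct points $x_0,\dots,x_k$ for which the differences $x_1-x_0,\dots,x_k-x_0$ are pairwise orthogonal. For fixed $q$ and $k$, sets avoiding them were bounded from above in \cite{Naslund} and from below in \cite{BMPS}. For large prime fields we have the following.

\begin{theorem}\label{thm-corner}
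There are absolute constants $c',C>0$ such that for $2\le k\le n$ and every prime $p>Cn^3$, some subset of $\F_p^n$ with no $k$-right corner has size at least
$$p^{c'n\log k/\log n}.$$
\end{theorem}

For $k\ge n^\varepsilon$ this exponent has order $n$, which is best possible.

\section{Notation and preliminaries}

\subsection{Notation.}
Logarithms without a subscript are natural. The constants implied by $\ll$, $\gg$, $O$, $\Omega$ and $\Theta$ are absolute unless a subscript indicates otherwise. Over any commutative ring we write $\langle u,v\rangle=\sum_j u_jv_j$. The symbols $u\cdot v$ and $\|u\|$ are reserved for the Euclidean inner product and norm. The covering radius $\mu(\Lambda)$ of a lattice $\Lambda\subset\R^m$ is the greatest distance of a point of $\R^m$ from $\Lambda$.

\subsection{Lattices from class field towers.}

The first lemma is a standard application of the Golod--Shafarevich method. We include the proof because the constant must not depend on $p$.

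For a pro-$2$ group $G$, let $\gen G$ and $\rel G$ be its generator rank and relation rank. We use three facts, for which see \cite[Chapters 6, 7 and 11]{Koch} or \cite[Chapters III and X]{NSW}.
\begin{enumerate}
\item[(a)] If $G$ has a presentation with $a$ generators and $b$ relations, then $\rel G-\gen G\le b-a$.
\item[(b)] (Golod--Shafarevich) If $G$ is finite and nontrivial, then $\rel G>(\gen G)^2/4$.
\item[(c)] (Shafarevich) Let $F$ be a real quadratic field, and let $G$ be the Galois group of its maximal $2$-extension unramified at all finite and infinite places. Then $G$ is finitely generated and $\rel G\le\gen G+2$.
\end{enumerate}

\begin{lemma}\label{lem-tower}
There is an absolute constant $\Delta\ge1$ with the following property. For every odd prime $p$ and every $d\in\{1,2,4,8,\dots\}$, there is a totally real field $K$ of degree $d$ such that $|\disc K|\le\Delta^d$ and $\OK$ has a prime ideal of norm $p$.
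\end{lemma}

\begin{proof}
Fix coprime integers $D_1$ and $D_2$, each a product of $12$ distinct primes congruent to $1$ modulo $4$, and put $\Delta=\sqrt{D_1D_2}$. By multiplicativity of the Legendre symbol, some $D\in\{D_1,D_2,D_1D_2\}$ satisfies $\left(\frac Dp\right)\ne-1$. The field $F=\Q(\sqrt D)$ has discriminant $D$. The prime $p$ splits or ramifies in $F$, so $F$ has a prime ideal $\mathfrak p_0$ of norm $p$.

Let $G$ be as in (c). The field generated by the square roots of the prime factors of $D$ is totally real and unramified over $F$, so $\gen G\ge11$. Let $G'$ be the quotient of $G$ by the closed normal subgroup generated by one Frobenius element above $\mathfrak p_0$. Then $\gen G'\ge10$, and (a) and (c) give
$$\rel G'\le\gen G'+3<(\gen G')^2/4.$$
By (b), the group $G'$ is infinite.

For $d=1$ take $K=\Q$. For $d\ge2$, the infinite pro-$2$ group $G'$ has an open subgroup of index $d/2$, and we let $K$ be its fixed field. This field has degree $d$ over $\Q$, is totally real, and is unramified over $F$. Hence $|\disc K|=D^{d/2}\le\Delta^d$. Since $\mathfrak p_0$ splits completely in $K$, each prime above it has norm $p$.
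\end{proof}

All our constructions for large primes use the next lemma. It provides a lattice of dimension far greater than $n$ in which non-orthogonality of short vectors survives a map to $\F_p^n$.

\begin{lemma}\label{lem-transfer}
Let $2\le H<p$. There exist an integer $d\ge\frac{\log p}{2\log H}$, a lattice $\Lambda\subset\R^{nd}$ with $\mu(\Lambda)\le\frac12\Delta\sqrt{nd}$, and a group homomorphism $\pi:\Lambda\to\F_p^n$ with the following property. If $u_1,v_1,\dots,u_j,v_j\in\Lambda$ satisfy
$$\sum_i u_i\cdot v_i\ne0\qquad\text{and}\qquad\sum_i\|u_i\|\,\|v_i\|\le Hd,$$
then $\sum_i\langle\pi(u_i),\pi(v_i)\rangle\ne0$.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the largest power of two with $H^d<p$, so that $H^{2d}\ge p$. Take $K$ and a prime ideal $\mathfrak p$ of norm $p$ from Lemma~\ref{lem-tower}. The $d$ embeddings $\sigma:K\to\R$ identify $\OK$ with a lattice in $\R^d$, and $\OK^n$ with a lattice $\Lambda\subset\R^{nd}$ on which
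$$u\cdot v=\Tr\langle u,v\rangle.$$
Let $\pi$ be reduction modulo $\mathfrak p$.

The dual lattice of $\OK$ is the inverse different. Each of its nonzero elements $\beta$ has $|\Nm\beta|\ge|\disc K|^{-1}\ge\Delta^{-d}$, so $\|\beta\|\ge\sqrt d/\Delta$ by the AM--GM inequality. Banaszczyk's transference theorem \cite[Theorem 2.2]{Ban} states that, for a lattice in $\R^d$, the covering radius times the length of a shortest nonzero dual vector is at most $d/2$. Therefore $\mu(\OK)\le\frac12\Delta\sqrt d$, and $\mu(\Lambda)=\sqrt n\,\mu(\OK)\le\frac12\Delta\sqrt{nd}$.

Now put $\alpha=\sum_i\langle u_i,v_i\rangle\in\OK$. Its trace is nonzero, so $\alpha\ne0$. Two applications of the Cauchy--Schwarz inequality give
$$\sum_\sigma|\sigma(\alpha)|\le\sum_i\sum_\sigma\|\sigma(u_i)\|\,\|\sigma(v_i)\|\le\sum_i\|u_i\|\,\|v_i\|\le Hd.$$
By the AM--GM inequality, $0<|\Nm\alpha|\le H^d<p$. Every element of $\mathfrak p$ has norm divisible by $p$, so $\alpha\notin\mathfrak p$.
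\end{proof}

\subsection{Multiplication embeddings.}

To pass from $\F_p$ to $\F_{p^h}$ we pack many multiplications in the small field into one multiplication in the large field. The following construction is due to Cascudo, Cramer, Xing and Yuan \cite{CCXY} and to Block, Maji and Nguyen \cite{BMN}. We give a version that is uniform in $p$ and $h$.

\begin{lemma}\label{lem-embed}
Let $h\ge16$ and $r=\lceil h/24\rceil$. There is an injective $\F_p$-linear map $\psi:\F_p^r\to\F_{p^h}$ such that for all $a_1,b_1,\dots,a_n,b_n\in\F_p^r$,
$$\sum_{j=1}^n\psi(a_j)\psi(b_j)=0\quad\Longrightarrow\quad\sum_{j=1}^n a_{j,i}\,b_{j,i}=0\ \text{ for every }1\le i\le r.$$
\end{lemma}

\begin{proof}
Garcia and Stichtenoth \cite{GS} showed that the function field
$$T_\ell=\F_{p^2}(x_1,\dots,x_\ell),\qquad x_{i+1}^p+x_{i+1}=\frac{x_i^p}{x_i^{p-1}+1},$$
has constant field $\F_{p^2}$, degree $p^{\ell-1}$ over $\F_{p^2}(x_1)$, genus at most $p^\ell$, and at least $(p-1)p^\ell$ rational places. The subfield $E=\F_p(x_1,\dots,x_\ell)$ has degree at most $p^{\ell-1}$ over $\F_p(x_1)$, so $E\ne T_\ell$. Thus $E$ has constant field $\F_p$, and $T_\ell$ is its quadratic constant field extension. It follows that $E$ has the same genus $g$ as $T_\ell$, and at least $(p-1)p^\ell/2\ge p^{\ell+1}/3$ places of degree at most $2$.

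Let $\ell\ge1$ be minimal with $p^{\ell+1}>h/8$. Then $g\le h/8$, since $g=0$ when $\ell=1$, and we can choose distinct places $P_1,\dots,P_r$ of degree at most $2$. There is also a place $Q$ of degree $h$. Indeed, by \cite[Corollary 5.2.10]{Sti} it suffices that $2g+1\le p^{(h-1)/2}(\sqrt p-1)$, which holds for $h\ge16$.

A function field over a finite field has divisors of every degree. By weak approximation we may take a divisor $B$ of degree $2g+2r-1$ whose support avoids $Q,P_1,\dots,P_r$. Since $\deg(B-\sum_iP_i)\ge2g-1$, the Riemann--Roch theorem shows that evaluation maps $\mathcal L(B)$ onto the product of the residue fields of the $P_i$. Hence there is an $\F_p$-linear map $a\mapsto f_a$ from $\F_p^r$ to $\mathcal L(B)$ with $f_a(P_i)=a_i$ for all $i$. Define $\psi(a)=f_a(Q)\in\F_{p^h}$.

If $\sum_j\psi(a_j)\psi(b_j)=0$, then $f=\sum_jf_{a_j}f_{b_j}$ lies in $\mathcal L(2B-Q)$. As $g,r\le h/8$, we have $\deg(2B-Q)=4g+4r-2-h<0$, so $f=0$. Evaluating at $P_i$ gives the claim. The same argument applied to $\psi(a)^2=0$ shows that $\psi$ is injective.
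\end{proof}

\subsection{Two lemmas on codes.}

Both lemmas follow from the greedy argument of Gilbert and Varshamov. The use of nearly equidistant points as an acute set goes back to Erd\H{o}s and F\"uredi \cite{EF}.

\begin{lemma}\label{lem-code}
Let $r\ge1$, and let $S$ be a finite set with $|S|\ge64$. There is a set $W\subseteq S^r$ with $|W|\ge|S|^{r/6}$ in which any three distinct words have pairwise different entries in some position.
\end{lemma}

\begin{proof}
At most $2^r|S|^{2r/3}$ words agree with a given word in $r/3$ or more positions. So we can greedily choose at least $|S|^{r/3}2^{-r}\ge|S|^{r/6}$ words, any two of which agree in fewer than $r/3$ positions. Among three such words there are fewer than $r$ agreements in total.
\end{proof}

\begin{lemma}\label{lem-equidistant}
If $\Lambda\subset\R^m$ is a lattice with $\mu(\Lambda)\le\frac12\Delta\sqrt m$, then there is a set $X\subset\Lambda$ with $|X|\ge\frac12e^{m/50}$ and
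$$24\Delta\sqrt m\le\|x-y\|\le32\Delta\sqrt m\qquad\text{for all distinct }x,y\in X.$$
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the proportion of $\{0,1\}^m$ whose Hamming distance from a given word lies outside $[0.4m,0.6m]$ is at most $2e^{-m/50}$. So we can greedily choose at least $\frac12e^{m/50}$ words with all Hamming distances in this interval. After multiplication by $40\Delta$, their Euclidean distances lie between $25\Delta\sqrt m$ and $31\Delta\sqrt m$. Moving each point to a nearest point of $\Lambda$ changes every distance by at most $\Delta\sqrt m$.
\end{proof}

\section{Proofs}

From now on $C=1024\Delta^2$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We establish three inequalities, for large primes, small primes and extension fields, and then combine them.

\medskip
\noindent{\it Large primes.} We show that for every $t\ge1$ and every prime $p>Cnt$,
\begin{equation}\label{eq-large}
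R_t(n,p)\ge\frac12\,p^{\frac{n}{100\log(Cnt)}}.
\end{equation}
Apply Lemma~\ref{lem-transfer} with $H=Cnt$, put $m=nd$, and take $X\subset\Lambda$ from Lemma~\ref{lem-equidistant}. Let $x,y,z\in X$ with $z\notin\{x,y\}$, where $x=y$ is allowed. Then
$$2(x-z)\cdot(y-z)=\|x-z\|^2+\|y-z\|^2-\|x-y\|^2\ge(2\cdot24^2-32^2)\Delta^2m>0,$$
and
$$\|x-z\|\,\|y-z\|\le32^2\Delta^2m=Cnd.$$
So any $j$ such triples with $1\le j\le t$ satisfy both hypotheses of Lemma~\ref{lem-transfer}, and
$$\sum_{i=1}^j\big\langle\pi(x_i)-\pi(z_i),\,\pi(y_i)-\pi(z_i)\big\rangle\ne0.$$
The case $j=1$, $x_1=y_1$ shows that $\pi$ is injective on $X$. Hence $\pi(X)$ is a $t$-acute set of size at least $\frac12e^{nd/50}$. The lower bound on $d$ now gives \eqref{eq-large}.

\medskip
\noindent{\it Small primes.} We show that for every odd prime $p$, with $s=\min(n,p)$,
\begin{equation}\label{eq-small}
\log R(n,p)\gg s\log\frac{2n}{s}.
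\end{equation}
The construction is a variant of the one in \cite{BMPS}. Since $R(n,p)\ge3$, we may assume $n\ge128$. Put $r=\lceil s/128\rceil$ and $a=\lfloor n/r\rfloor$. Either $r=1$ or $r\le s/64$, and in both cases $2r<p$ and $a\ge\max(64,2n/s)$.

Apply Lemma~\ref{lem-code} to the set $S$ of the $a$ standard basis vectors of $\mathbb Z^a$, and regard the words of $W$ as $0/1$ vectors in $\mathbb Z^{ar}\subseteq\mathbb Z^n$. For $e,e',e''\in S$, the integer $\langle e-e'',e'-e''\rangle$ is $0$, $1$ or $2$, and it equals $1$ if the three vectors are distinct. Thus distinct $x,y,z\in W$ satisfy
$$1\le\langle x-z,y-z\rangle\le2r<p.$$
So $W$ has no right angle modulo $p$. Since $\log|W|\ge\frac r6\log a\ge\frac s{768}\log\frac{2n}s$, this proves \eqref{eq-small}.

\medskip
\noindent{\it Extension fields.} We show that for every odd prime $p$ and every $h\ge1$,
\begin{equation}\label{eq-ext}
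R(n,p^h)\ge R(n,p)^{h/144}.
\end{equation}
For $h<16$ this follows from $\F_p^n\subseteq\F_{p^h}^n$. For $R(n,p)<64$ it follows from $R(n,p^h)\ge p^h\ge3^h$. Otherwise let $S\subseteq\F_p^n$ be a largest set with no right angle. Take $r$ and $\psi$ from Lemma~\ref{lem-embed}, and $W\subseteq S^r$ from Lemma~\ref{lem-code}.

For a word $x=(x^1,\dots,x^r)\in W$, let $\Psi(x)\in\F_{p^h}^n$ be the vector whose $j$th coordinate is $\psi(x^1_j,\dots,x^r_j)$. The map $\Psi$ is injective. Suppose that distinct $x,y,z\in W$ satisfy
$$\langle\Psi(x)-\Psi(z),\Psi(y)-\Psi(z)\rangle=0.$$
Since $\psi$ is linear, Lemma~\ref{lem-embed} gives $\langle x^i-z^i,y^i-z^i\rangle=0$ for every $i$. For some $i$ the points $x^i,y^i,z^i$ are distinct, so $S$ contains a right angle, a contradiction. Hence $R(n,p^h)\ge|W|\ge|S|^{h/144}$.

\medskip
Now let $p\ge n$. If $p>Cn$, then \eqref{eq-large} with $t=1$, together with $R(n,p)\ge3$, gives
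$$2\log R(n,p)\ge\log\big(2R(n,p)\big)\ge\frac{n\log p}{100\log(Cn)}.$$
If $p\le Cn$, then $\log p\ll\log n$, and \eqref{eq-small} gives $\log R(n,p)\gg n$. In both cases $\log R(n,p)\gg n\log p/\log n$. The theorem follows from \eqref{eq-ext}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-grid}]
Choose a prime $p$ with $M/2<p\le M$, so that $p>n$ and $p\ge\sqrt M$. Lift the set given by Theorem~\ref{thm-main} to $\{1,\dots,p\}^n$. A right angle in the lift would reduce to a right angle in $\F_p^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We combine the known relation between right angles and additive quadruples on the paraboloid (see, for example, \cite{KPV}) with a fourth moment estimate of the kind used by Bourgain \cite{Bourgain}.

Let $A\subseteq\F_q^n$ contain no right angle, and put $N=|A|$. We may assume $N\ge6q$. Let $T$ be the number of triples $(x,y,z)\in A^3$ with $\langle x-z,y-z\rangle=0$. Every such triple has a repeated entry, so $T\le3N^2$.

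We first bound the number $E$ of solutions of $x+y=z+w$ in $A$. For $s\in\F_q^n$ and $b\in\F_q$, let $\rho(s,b)$ count the pairs $(x,y)\in A^2$ with $x+y=s$ and $\langle x,x\rangle+\langle y,y\rangle=b$. If $w=x+y-z$, then
$$\langle z,z\rangle+\langle w,w\rangle-\langle x,x\rangle-\langle y,y\rangle=2\langle x-z,y-z\rangle.$$
Hence $\sum_{s,b}\rho(s,b)^2\le T$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-energy}
E=\sum_s\Big(\sum_b\rho(s,b)\Big)^2\le qT\le3qN^2.
\end{equation}

Let $\chi$ be a nontrivial additive character of $\F_q$, and put
$$\Sigma_z(\chi)=\sum_{x,y\in A}\chi(\langle x-z,y-z\rangle).$$
Applying the Cauchy--Schwarz inequality twice, we get
$$|\Sigma_z(\chi)|^4\le N^4\sum_{x,x',y,y'\in A}\chi(\langle x-x',y-y'\rangle)=N^4\sum_{u,v\in\F_q^n}\nu(u)\nu(v)\chi(\langle u,v\rangle),$$
where $\nu(u)$ counts the representations $u=x-x'$ with $x,x'\in A$. The matrix $\big(\chi(\langle u,v\rangle)\big)_{u,v}$ is $q^{n/2}$ times a unitary matrix, and $\sum_u\nu(u)^2=E$. So \eqref{eq-energy} gives
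$$|\Sigma_z(\chi)|\le3^{1/4}N^{3/2}q^{(n+2)/8}.$$

By orthogonality of characters, $qT=N^3+\sum_{\chi\ne1}\sum_{z\in A}\Sigma_z(\chi)$. Therefore
$$\frac{N^3}{2q}\le\frac{N^3}{q}-3N^2\le3^{1/4}N^{5/2}q^{(n+2)/8},$$
and $N\le4\sqrt3\,q^{(n+10)/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
The lower bound follows from \eqref{eq-small}, with $s=p$, and \eqref{eq-ext}.

For the upper bound, let $A$ contain no right angle and fix $y\in A$. For $z\in A\setminus\{y\}$ put
$$f_z(x)=1-\langle x-z,y-z\rangle^{q-1}=1-\prod_{i=0}^{h-1}\Big(\langle x-z,y-z\rangle^{p^i}\Big)^{p-1}.$$
On $A\setminus\{y\}$ this is the indicator function of $z$, so the polynomials $f_z$ are linearly independent. The $i$th factor in the product is a polynomial of degree at most $p-1$ in $x_1^{p^i},\dots,x_n^{p^i}$, and such polynomials form a space of dimension $\binom{n+p-1}{p-1}$ that contains the constants. Hence
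$$|A|-1\le\binom{n+p-1}{p-1}^h\le\Big(\frac{2en}{p}\Big)^{hp}\le\Big(\frac{2n}{p}\Big)^{3hp}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-acute}]
The lower bound is \eqref{eq-large}. For the upper bound we adapt the packing argument of \cite{DG}, with sumsets in place of convex hulls.

Let $A$ be $t$-acute with $N=|A|\ge8$, and let $S_j$ be the set of sums of $j$ elements of $A$, repetitions allowed. Suppose that $2j\le t$ and
$$jx+a_1+\dots+a_j=jy+b_1+\dots+b_j,$$
where $x,y,a_i,b_i\in A$ and $x\ne y$. Then $\sum_i(a_i-y)=\sum_i(b_i-x)$. Taking the product with $x-y$, we obtain
$$\sum_{i=1}^j\langle a_i-y,x-y\rangle+\sum_{i=1}^j\langle b_i-x,y-x\rangle=0.$$
The terms with $a_i=y$ or $b_i=x$ vanish. The other terms, of which there are at most $t$, have the form in the definition of a $t$-acute set. So there are no other terms, that is, $a_i=y$ and $b_i=x$ for every $i$.

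For $j=1$ this says that different unordered pairs have different sums, so $|S_2|\ge(N/2)^2\ge2N$. In general, it says that the $N$ subsets
$$jx+\big(S_j\setminus\{jy:y\in A\}\big)\qquad(x\in A)$$
of $S_{2j}$ are pairwise disjoint. Thus $|S_{2j}|\ge N(|S_j|-N)$, which is at least $\frac N2|S_j|$ when $|S_j|\ge2N$. By induction, $|S_{2^i}|\ge(N/2)^{i+1}$ whenever $2\le2^i\le t$. Taking $i=\lfloor\log_2t\rfloor$ gives $(N/2)^{\log_2t}\le p^n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-corner}]
Every $k$-right corner contains a right angle, so for $k<40^4$ the result follows from Theorem~\ref{thm-main}. Let $k\ge40^4$. Apply Lemma~\ref{lem-transfer} with $H=Cn^3$, and put $m=nd$, $\delta=10/\sqrt k$ and $L=\Delta k\sqrt m$.

Let $Y$ be a maximal subset of the unit sphere of $\R^m$ with all distances at least $\delta$. The balls of radius $2\delta$ about its points cover the shell $1-\delta\le\|x\|\le1$, which makes up at least a $\delta$ fraction of the unit ball. Hence
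$$|Y|\ge\delta(2\delta)^{-m}\ge(\sqrt k/40)^{m-1}\ge k^{m/8}.$$
The lattice $L^{-1}\Lambda$ has covering radius at most $1/k$. Move each point of $Y$ to a nearest point of this lattice, and call the resulting set $X$. Its points have norms in $[1-1/k,1+1/k]$ and mutual distances at least $8/\sqrt k$. In particular, $|X|=|Y|$.

Take distinct $x_0,\dots,x_k\in X$ and put $u_i=x_i-x_0$. Then
$$2u_i\cdot x_0=\|x_i\|^2-\|x_0\|^2-\|u_i\|^2\le\frac4k-\|u_i\|^2\le-\frac12\|u_i\|^2.$$
If $u_1,\dots,u_k$ were pairwise orthogonal, Bessel's inequality would give
$$\|x_0\|^2\ge\sum_{i=1}^k\frac{(u_i\cdot x_0)^2}{\|u_i\|^2}\ge\sum_{i=1}^k\frac{\|u_i\|^2}{16}\ge4,$$
which is false. So $u_i\cdot u_j\ne0$ for some $i\ne j$.

Differences of points of $LX\subset\Lambda$ have norm at most $3L$, and $9L^2=9\Delta^2k^2nd\le Hd$. By Lemma~\ref{lem-transfer}, the map $\pi$ is injective on $LX$, and $\pi(LX)$ contains no $k$-right corner. Finally,
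$$\log|X|\ge\frac{nd}{8}\log k\gg\frac{n\log k}{\log n}\log p.\qedhere$$
\end{proof}

\section{Concluding remarks}

When the characteristic is large, the exponent $\log R(n,q)/\log q$ lies between $cn/\log n$ and $n/4+O(1)$. We have not closed this gap. We conjecture that $R(n,q)\le q^{O(n/\log n)}$ for all $n$ and $q$, which would make Theorem~\ref{thm-main} sharp up to the value of $c$. Theorem~\ref{thm-small} confirms this for $p\le n$, and Theorem~\ref{thm-acute} confirms it for $n$-acute sets. In general even the bound $q^{o(n)}$ is open. A proof would have to produce a single vanishing product $\langle x-z,y-z\rangle$, whereas the packing argument only produces a short vanishing sum of them.

We have made no effort to optimize the constants, and Theorem~\ref{thm-main} beats the trivial bound $q$ only in high dimension. It would be good to know the least $n$ for which $R(n,p)\ge p^{1+\varepsilon}$ holds for some $\varepsilon>0$ and all large primes $p$.

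For fixed $q=p^h$, Theorem~\ref{thm-small} shows that the exponent of $n$ has order $hp$. It does not determine the constant factor, which is what is asked for prime $q$ in \cite{BMPS}.

\end{document}
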